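\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rigid}{\mathcal{R}}
\newcommand{\dist}{\mathsf{dist}}

\title{\textbf{A Short Proof for $k$-Path Vertex Cover Reconfiguration on Trees under Token Sliding}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-path vertex cover ($k$-PVC) of a graph is a vertex set whose deletion leaves no path on $k$ vertices.
Hoang recently proved that one can decide in $O(kn^2)$ time whether a $k$-PVC of an $n$-vertex tree can be turned into another by sliding tokens along edges, keeping a $k$-PVC throughout.
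We give a short, self-contained proof of this theorem.
We order the vertices of every rooted subtree and show, by one induction from the leaves, that if every token can move, then the tokens of any subtree can be moved to an initial segment of its order.
This yields both the characterization of reachability and the test that finds the immovable tokens.
The running time is $O(n^2)$, independently of $k$.
The same lemmas give a sequence of at most $2n^4$ slides for every yes-instance, where the previous bound was exponential.
\end{abstract}

\section{Introduction}\label{sec:intro}

Combinatorial reconfiguration studies when two solutions of a problem are linked by a chain of solutions, each differing only slightly from the one before.
The surveys of van den Heuvel~\cite{Heuvel} and Nishimura~\cite{Nishimura} introduce the area.

Let $k\geq2$ be an integer.
A vertex set $S$ of a graph $G$ is a \emph{$k$-path vertex cover} (\emph{$k$-PVC}) if $G-S$ has no path on $k$ vertices.
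The notion is due to Bre\v{s}ar, Kardo\v{s}, Katreni\v{c} and Semani\v{s}in~\cite{Bresar}.
In the \emph{Token Sliding} model, each vertex of $S$ holds one token, and a \emph{slide} takes a token to an adjacent vertex that holds none.
A \emph{TS-sequence} is a sequence of $k$-PVCs, each obtained from the previous one by a slide.
The reconfiguration problem is to decide whether two given $k$-PVCs are joined by a TS-sequence.

The case $k=2$ is, by complementation, Token Sliding for independent sets, which Demaine et al.~\cite{Demaine} solved on trees in linear time by finding the tokens that can never move.
For general $k$, Hoang, Suzuki and Yagita~\cite{HSY} showed that the problem is $\mathsf{PSPACE}$-complete and solved it on paths and cycles.
Hoang~\cite{Hoang2023} solved it on caterpillars for $k\geq4$.
If several tokens may share a vertex, the question on trees is much easier: K\v{r}i\v{s}\v{t}an and Svoboda~\cite{KS} connect any two hitting sets of equal size of a family of subtrees in one sweep from the leaves to the root.

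The problem on trees was settled by Hoang~\cite{Hoang2026}, who gave an $O(kn^2)$-time decision algorithm for trees of order $n$.
That paper also constructs, for every yes-instance, a TS-sequence with at most $8n^2\,3^{\lceil n/2\rceil}$ slides in $O(n^{10}3^{n/2})$ time.
It asks whether a sequence of polynomial length can be found in polynomial time for each fixed $k\geq3$.
We know of no other proof of the decision theorem.

\subsection{Our Results}\label{sec:results}

Our main contribution is a short proof of Hoang's decision theorem~\cite[Theorem~1.1]{Hoang2026}, with the factor $k$ removed from the running time.

\begin{theorem}\label{thm:decision}
Given an integer $k\geq2$, a tree $T$ of order $n$, and $k$-PVCs $S$ and $S'$ of $T$, the existence of a TS-sequence from $S$ to $S'$ can be decided in $O(n^2)$ time.
\end{theorem}

Call a token \emph{rigid} if no TS-sequence moves it.
As in~\cite{Hoang2026}, the theorem rests on two facts about $k$-PVCs without rigid tokens.
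\begin{itemize}
\item Any two of them of the same size are joined by a TS-sequence.
This gives a characterization of reachability by rigid tokens and token counts.
\item A recurrence on rooted subtrees tells how short the longest token-free path from a given vertex can be made.
This gives an algorithm for finding the rigid tokens.
\end{itemize}
These two facts account for most of the proof in~\cite{Hoang2026}, which uses more than twenty auxiliary statements.
The first is proved there by cutting off a minimal subtree that contains a path on $k$ vertices.
One must then show that no token becomes rigid in what remains, and this requires a study of token additions, token removals, and vertices that are never occupied.
The second fact is derived from the first by two further inductions.

We never cut anything off.
Instead, we give every rooted subtree a linear order and call its long enough initial segments \emph{canonical}.
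We then prove that, in the absence of rigid tokens, the restriction of a $k$-PVC to \emph{any} rooted subtree can be replaced by the canonical set of the same size (Lemma~\ref{lem:replace}).
The induction stays within one reachability class of one tree, so the hypothesis on rigid tokens never has to be proved again.
Both facts are the case of this lemma in which the subtree is the whole tree.

Several ingredients come from~\cite{Hoang2026}: the statement of the characterization, the recurrence~\eqref{eq:recurrence} and its evaluation in two passes, and the idea of passing tokens through the root of a subtree so that its tallest branches are filled first.
Algorithm~\ref{alg:rigid} and the argument for Theorem~\ref{thm:rigid} are also from that paper, which builds on Demaine et al.~\cite{Demaine}.
Recurrences that count how many tokens fit into a branch appear for block graphs in the work of Francis and Prabhakaran~\cite{FP}.
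What is new is the system of nested canonical sets on all subtrees and the induction that it permits.
No result of the cited papers is assumed.

The same lemmas answer Hoang's question on the length of TS-sequences, uniformly in $k$.

\begin{theorem}\label{thm:construction}
For every yes-instance of Theorem~\ref{thm:decision}, a TS-sequence from $S$ to $S'$ with at most $2n^4$ slides can be found in $O(n^4)$ time.
\end{theorem}

Since $2n^4\leq8n^2\,3^{\lceil n/2\rceil}$ for all $n\geq1$, this also implies~\cite[Theorem~1.2]{Hoang2026}.

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:characterization} introduces the canonical sets and characterizes reachability, and Section~\ref{sec:algorithm} completes the proof of Theorem~\ref{thm:decision}.
Section~\ref{sec:construction}, which is not needed for that theorem, proves Theorem~\ref{thm:construction}.
Section~\ref{sec:conclusion} lists what remains open.

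\section{Preliminaries}\label{sec:prelim}

\subsection{Graph Notation}

Let $T$ be a tree of order $n\geq1$, with a fixed numbering of its vertices that is used to break ties.
Everything stated for $T$ applies equally to its subtrees, which we identify with their vertex sets.
We use $+$ and $-$ for union and difference of sets, omitting the braces around single vertices.
The set of neighbors of $v$ is $N(v)$, and $\dist$ denotes distance.
A \emph{branch at $v$} is a component of $T-v$, rooted at the neighbor of $v$ that it contains.
When $T$ is rooted, $T_v$ is the subtree formed by $v$ and its descendants, rooted at $v$.

All values $k>n$ give the same $k$-PVCs, so we may assume that $k\leq n+1$.
Running times count operations on integers of $O(\log n)$ bits after the input has been read.

\subsection{Token Sliding on \texorpdfstring{$k$}{k}-PVCs}

The vertices of a set $X$ are \emph{occupied} in $X$, and the others are \emph{unoccupied}.
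For a $k$-PVC $S$ of $T$, let $[S]$ be the family of $k$-PVCs \emph{reachable} from $S$ by a TS-sequence.
Slides can be reversed, so reachability is an equivalence relation.
The rigid tokens of $S$ lie on the set $\Rigid(S)=\bigcap_{X\in[S]}X$.
A subscript $P$, as in $[\,\cdot\,]_P$ and $\Rigid_P$, means that the subtree $P$ takes the place of $T$.

For a rooted tree $Q$ and a set $X$, let $\varepsilon(Q,X)$ be the largest number of vertices on a path of $Q-X$ that starts at the root; it is $0$ if the root is in $X$.
If $Q$ is the branch at $v$ with root $y$, we call $\varepsilon(Q,X)$ the \emph{value} of $y$ at $v$.
A multiset of nonnegative integers \emph{fits} if its two largest members add up to at most $k-2$, where absent members count as $0$.
A multiset that fits still does so when members are decreased.

\begin{lemma}\label{lem:basic}
Let $X\subseteq V(T)$.
\begin{enumerate}[(a)]
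\item Let $B\subseteq X$.
Then $X$ is a $k$-PVC of $T$ if and only if $X\cap P$ is a $k$-PVC of $P$ for every component $P$ of $T-B$.
In that case, the sets reachable from $X$ while $B$ stays occupied are exactly those obtained by replacing each $X\cap P$, independently, with a member of $[X\cap P]_P$.
\item Let $v\notin X$.
Then $X$ is a $k$-PVC of $T$ if and only if $X\cap Q$ is a $k$-PVC of $Q$ for every branch $Q$ at $v$, and the values at $v$ fit.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), both an unoccupied path and a slide that keeps $B$ occupied lie within one component of $T-B$.
For (b), an unoccupied path either lies in a branch at $v$ or contains $v$.
The largest order of a path of the second kind is one plus the sum of the two largest values at $v$.
\end{proof}

\section{Characterization of Reachability}\label{sec:characterization}

In this section we define the canonical sets, show how tokens move between them, and deduce the Key Lemma and the characterization.
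The tree $T$ is rooted at an arbitrary vertex.

\subsection{Canonical Sets}

Working upward from the leaves, we give every vertex $v$ two integers $c_v,\tau_v\geq0$ and a linear order of $T_v$.
We write $C_v(t)$ for the set of the first $t$ vertices of $T_v$, and we call this set \emph{canonical} if $t\geq c_v$.

Let $y_1,\dots,y_d$ be the children of $v$, listed so that $\tau_{y_1}\geq\dots\geq\tau_{y_d}$; for a leaf, $d=0$.
Put $b_i=\tau_{y_i}$ for $i\leq d$ and $b_i=0$ for $i>d$.
Define
\begin{equation}\label{eq:recurrence}
\begin{aligned}
a_v&=\sum_{i=1}^d c_{y_i},\qquad&
\delta_v&=\min\{i\geq0:b_{i+1}+b_{i+2}\leq k-2\},\\
c_v&=a_v+\delta_v,&
\tau_v&=\begin{cases}1+b_1&\text{if }\delta_v=0,\\0&\text{otherwise.}\end{cases}
\end{aligned}
\end{equation}
As $\delta_v\leq d$, induction gives $c_v<|T_v|$.
The order of $T_v$ consists of four consecutive blocks:
\begin{enumerate}[(I)]
\item the vertices of $C_{y_1}(c_{y_1}),\dots,C_{y_d}(c_{y_d})$;
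\item the vertex $v$;
\item the children of $v$ that are not in Block~I, in the order $y_1,\dots,y_d$;
\item the remaining vertices of $T_{y_1},\dots,T_{y_d}$.
\end{enumerate}
In Blocks~I and~IV, the subtrees are taken one after another, each in its own order.
Block~I has $a_v$ vertices, so
\begin{equation}\label{eq:root}
v\in C_v(t)\quad\text{if and only if}\quad t>a_v.
\end{equation}
For $a_v\leq t<|T_v|$, let $D_v(t)=C_v(t+1)-v$, the set of the first $t$ vertices of $T_v-v$.

A set $X$ is \emph{regular at $v$} if $X\cap T_y$ is canonical for every child $y$ of $v$.
Equivalently, $X$ contains Block~I and meets each $T_y$ in an initial segment of the order of $T_y$.

\begin{example}
Let $k=4$, and let $v$ have three pendant paths $y_1y_1'y_1''$, $y_2y_2'$ and $y_3$ below it, attached at $y_1,y_2,y_3$.
The pairs $(c,\tau)$ of its children are $(0,3)$, $(0,2)$ and $(0,1)$, so $(c_v,\tau_v)=(2,0)$, and $T_v$ has the order $v,y_1,y_2,y_3,y_1',y_1'',y_2'$.
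If $v$ is the only child of $u$, then $(c_u,\tau_u)=(2,1)$, and $T_u$ has the order $v,y_1,u,y_2,y_3,y_1',y_1'',y_2'$.
The smallest canonical set of $T_u$ is $\{v,y_1\}$.
The set $\{v\}$ is a smaller $4$-PVC of $T_u$, but its token is rigid.
\end{example}

\begin{lemma}\label{lem:canonical}
The following hold for every vertex $v$.
\begin{enumerate}[(a)]
\item Block~III consists of the children $y$ with $\tau_y>0$, and the order of $T_v$ restricts to the order of $T_y$ for every child $y$.
In particular, $C_v(t)$ and $D_v(t)$ are regular at $v$ for $t\geq a_v$.
\item In a set that is regular at $v$, every unoccupied child $y$ has value $\tau_y$ at $v$.
\item For $a_v\leq t<|T_v|$, the set $D_v(t)$ is a $k$-PVC of $T_v$ if and only if $t\geq c_v$.
\item Every canonical set $C_v(t)$ is a $k$-PVC of $T_v$, and $\varepsilon(T_v,C_v(t))$ equals $\tau_v$ if $t=c_v$ and $0$ if $t>c_v$.
\end{enumerate}
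\end{lemma}

\begin{proof}
We assume the lemma for the children of $v$.
\begin{enumerate}[(a)]
\item By \eqref{eq:root}, a child $y$ lies outside $C_y(c_y)$ exactly when $c_y=a_y$, that is, when $\tau_y>0$.
In that case $y$ comes immediately after $C_y(c_y)$ in the order of $T_y$.
\item By (d) for $y$, a canonical set of $T_y$ that omits $y$ is $C_y(c_y)$ and gives the value $\tau_y$.
\item Let $i=t-a_v$.
The set $D_v(t)$ consists of Block~I and the first $i$ vertices after $v$.
It meets each $T_y$ in a canonical set, hence in a $k$-PVC.
By (a) and (b), the positive values of the children are the positive numbers among $b_{i+1},b_{i+2},\dots$.
They fit exactly when $i\geq\delta_v$, and Lemma~\ref{lem:basic}(b) applies.
\item If $t>a_v$, then $C_v(t)$ contains $v$ and is regular at $v$, so it is a $k$-PVC with $\varepsilon=0$.
This agrees with the statement, since $t=c_v$ then forces $\delta_v>0$ and $\tau_v=0$.
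Otherwise $t=c_v=a_v$, and $C_v(t)=D_v(t)$ is a $k$-PVC by (c), with $\varepsilon=1+b_1=\tau_v$.
\qedhere
\end{enumerate}
\end{proof}

\subsection{Moving Tokens between Regular Sets}

The first lemma shows that, between regular sets, a token may jump from $v$ to a descendant.

\begin{lemma}\label{lem:jump}
Let $X$ and $Y=X-v+x$ be $k$-PVCs of $T$, where $v\in X$ and $x\in T_v-X$.
If both are regular at $v$, then $Y$ is reachable from $X$ by $\dist(v,x)$ slides inside $T_v$.
\end{lemma}

\begin{proof}
We use induction on $\dist(v,x)$; the case of distance one is a single slide.
Otherwise, let $y\neq x$ be the child of $v$ with $x\in T_y$.
By regularity, $X\cap T_y=C_y(s)$ and $Y\cap T_y=C_y(s+1)$ for some $s\geq c_y$.
The second set contains $y$ by \eqref{eq:root}, and hence so does the first.
The set $Z=X-y+x$ contains $v$ and meets $T_y$ in $D_y(s)$, so it is a $k$-PVC by Lemmas~\ref{lem:canonical}(c) and~\ref{lem:basic}(a).
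Both $X$ and $Z$ are regular at $y$, so the induction hypothesis leads from $X$ to $Z$.
Sliding the token on $v$ to $y$ then gives $Y$.
\end{proof}

When $v$ is unoccupied, such jumps let us sort the tokens below it.

\begin{lemma}\label{lem:sort}
Let $X$ be a $k$-PVC of $T$ that is regular at $v$ and omits $v$, and let $t=|X\cap T_v|$.
Then $t\geq c_v$, and both $(X-T_v)+D_v(t)$ and $(X-T_v)+C_v(t)$ are reachable from $X$ by slides inside $T_v$.
\end{lemma}

\begin{proof}
We repeatedly move the last token of $T_v$ to the first unoccupied vertex of $T_v-v$.
Note that $a_v\leq t<|T_v|$.
Suppose that $X\cap T_v\neq D_v(t)$.
Let $x$ be the first vertex of $T_v-v$ outside $X$, and let $x'$ be the last vertex of $X\cap T_v$.
Then $x\in D_v(t)$ and $x'\notin D_v(t)$, so $x$ precedes $x'$, and neither lies in Block~I.
By Lemma~\ref{lem:canonical}(a), the sets
\[
Z=X-x'+v\qquad\text{and}\qquad Y=X-x'+x
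\]
are regular at $v$, so they meet every branch at $v$ in a $k$-PVC.
As $Z$ contains $v$, it is a $k$-PVC of $T$.

For $Y$, we compare the values at $v$ with those for $X$, using Lemma~\ref{lem:canonical}(b).
If $x'$ is not a child of $v$, then no value increases.
If $x'$ is a child of $v$, then it lies in Block~III, and therefore so does $x$, with $\tau_x\geq\tau_{x'}$.
The values $\tau_x$ and $0$ of $x$ and $x'$ become $0$ and $\tau_{x'}$, and the other values do not change.
In either case the values still fit, so $Y$ is a $k$-PVC.
Lemma~\ref{lem:jump} now joins $Z$ to both $X$ and $Y$.

The set $Y$ satisfies the hypotheses of the lemma and contains one more vertex of $D_v(t)$ than $X$ does.
Repeating the exchange, we reach $(X-T_v)+D_v(t)$.
In particular, $D_v(t)$ is a $k$-PVC of $T_v$, and so $t\geq c_v$ by Lemma~\ref{lem:canonical}(c).
If $t=a_v$, then $C_v(t)=D_v(t)$.
Otherwise, $(X-T_v)+C_v(t)$ contains $v$ and is a $k$-PVC by Lemma~\ref{lem:basic}(a).
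Since $D_v(t)$ arises from $C_v(t)$ by replacing $v$ with one descendant, a last use of Lemma~\ref{lem:jump} finishes the proof.
\end{proof}

\subsection{The Key Lemma}

For a set $X$ and a vertex $v$, let
\[
X^v=(X-T_v)+C_v(|X\cap T_v|).
\]
The next lemma is the heart of the proof.
It concerns all members of $[S]$ at once, so we can sort $T_v$ at a moment when $v$ is unoccupied and carry the result along a TS-sequence.

\begin{lemma}\label{lem:replace}
Let $S$ be a $k$-PVC of $T$ with $\Rigid(S)=\emptyset$.
For every vertex $v$ and every $X\in[S]$,
\[
|X\cap T_v|\geq c_v,\qquad X^v\in[S],\qquad\text{and}\qquad\varepsilon(T_v,X^v)\leq\varepsilon(T_v,X).
\]
\end{lemma}

\begin{proof}
We assume the lemma for the children of $v$.
Applying it to one child after another turns any $X\in[S]$ into a set $\widehat X\in[S]$ that is regular at $v$.
This set agrees with $X$ on $v$ and outside $T_v$, has as many tokens as $X$ in the subtree of each child, and gives no child a larger value.
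Let $t=|X\cap T_v|$.
\begin{itemize}
\item \textbf{Case 1: $v\notin X$.}
Lemma~\ref{lem:sort}, applied to $\widehat X$, gives $t\geq c_v$ and $X^v\in[S]$.
If $t>a_v$, then $v\in X^v$ and $\varepsilon(T_v,X^v)=0$.
If $t=a_v$, then $X^v=\widehat X$, and the last inequality holds because no child has a larger value than for $X$.

\item \textbf{Case 2: $v\in X$.}
The set $\widehat X$ contains $v$ and Block~I, so $t>a_v$.
Thus $v\in C_v(t)$ and $\varepsilon(T_v,X^v)=0$.
Since the token on $v$ is not rigid, there is a TS-sequence $X_0,X_1,\dots,X_\ell=X$ in which only $X_0$ omits $v$.
No slide after the first involves $v$, so $|X_1\cap T_v|=t$.
We claim that $t\geq c_v$ and $X_1^v\in[S]$.

If the first slide comes from a child of $v$, then $|X_0\cap T_v|=t$ and $X_1^v=X_0^v$, so Case~1 proves the claim.
If it comes from the parent $u$ of $v$, then Lemma~\ref{lem:sort}, applied to $\widehat{X_0}$, gives $t-1\geq c_v$ and $(X_0-T_v)+D_v(t-1)\in[S]$.
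Sliding the token on $u$ to $v$ turns this set into $X_1^v$, which is a $k$-PVC by Lemma~\ref{lem:basic}(a).
This proves the claim.

Finally, $v$ is occupied in $X_1,\dots,X_\ell$ and in $X_1^v$.
By Lemma~\ref{lem:basic}(a), those slides of $X_1,\dots,X_\ell$ that lie outside $T_v$ can be performed starting from $X_1^v$.
They lead to $X^v$.
\qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Key Lemma]\label{lem:key}
Let $T$ be rooted at $r$, and let $S$ be a $k$-PVC of $T$ with $\Rigid(S)=\emptyset$.
Then $C_r(|S|)$ is canonical and belongs to $[S]$, and
\[
\min_{X\in[S]}\varepsilon(T,X)=\begin{cases}\tau_r&\text{if }|S|=c_r,\\0&\text{otherwise.}\end{cases}
\]
In particular, two $k$-PVCs of the same size without rigid tokens are reachable from each other.
\end{lemma}

\begin{proof}
We have $X^r=C_r(|S|)$ for every $X\in[S]$.
Apply Lemma~\ref{lem:replace} with $v=r$, and then Lemma~\ref{lem:canonical}(d).
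\end{proof}

\subsection{The Characterization}

\begin{theorem}\label{thm:characterization}
Two $k$-PVCs $S$ and $S'$ of $T$ are joined by a TS-sequence if and only if $\Rigid(S)=\Rigid(S')$ and $|S\cap P|=|S'\cap P|$ for every component $P$ of $T-\Rigid(S)$.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:basic}(a) with $B=\Rigid(S)$, which describes $[S]$ as the product of the families $[S\cap P]_P$.
\begin{itemize}
\item[($\Rightarrow$)] If $S'\in[S]$, then $[S']=[S]$, so the rigid sets agree, and $S'\cap P\in[S\cap P]_P$ for every $P$.
\item[($\Leftarrow$)] The product description gives $\Rigid_P(S\cap P)=\emptyset$, and likewise $\Rigid_P(S'\cap P)=\emptyset$.
Hence $S'\cap P\in[S\cap P]_P$ for every $P$ by Lemma~\ref{lem:key}, and so $S'\in[S]$.
\qedhere
\end{itemize}
\end{proof}

\section{Algorithm for Trees}\label{sec:algorithm}

It remains to compute $\Rigid(S)$.
We do so by the elimination procedure of~\cite{Hoang2026}, whose test is justified by Lemma~\ref{lem:key}.

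\subsection{Computing the Rigid Tokens}

Let $S$ be a $k$-PVC of $T$ and let $B\subseteq S$.
For a vertex $w\notin B$, take the component $P$ of $T-B$ that contains $w$, root it at $w$, and compute $c_w$ and $\tau_w$ in this rooted tree.
Put $\lambda_B(w)=\tau_w$ if $|S\cap P|=c_w$, and $\lambda_B(w)=0$ otherwise.
A vertex $v\in B$ is \emph{removable} if it has a neighbor $z\notin B$ such that the multiset $\{\lambda_B(w):w\in N(v)-B-z\}$ fits.

\begin{algorithm}[ht]
\caption{Finding the rigid tokens of a $k$-PVC $S$}\label{alg:rigid}
$B\gets S$\;
\While{$B$ has a removable vertex $v$}{$B\gets B-v$\;}
\Return{$B$}\;
\end{algorithm}

\begin{theorem}\label{thm:rigid}
Algorithm~\ref{alg:rigid} returns $\Rigid(S)$.
Throughout its execution, $\Rigid_P(S\cap P)=\emptyset$ for every component $P$ of $T-B$.
\end{theorem}

\begin{proof}
We show that a vertex is removable exactly when its token can be the first one of $B$ to move.
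Let $\mathcal X_B$ be the family of $k$-PVCs reachable from $S$ while $B$ stays occupied.
By Lemma~\ref{lem:basic}(a), the invariant in the statement says that every vertex outside $B$ is unoccupied in some member of $\mathcal X_B$.
This is true for $B=S$.

Assume the invariant for $B$, and let $v\in B$.
If $X\in\mathcal X_B$ and $z\in N(v)-X$, then by Lemma~\ref{lem:basic}(b) the set $X-v+z$ is a $k$-PVC exactly when the values at $v$ of the neighbors other than $z$ fit.
A neighbor in $B$ has value $0$.
For a neighbor $w\notin B$, an unoccupied path from $w$ stays in the component of $T-B$ containing $w$.
By Lemma~\ref{lem:key}, the least value of $w$ over $\mathcal X_B$ is therefore $\lambda_B(w)$.
The neighbors of $v$ outside $B$ lie in different components.
Hence, for any $z\in N(v)-B$, some member of $\mathcal X_B$ omits $z$ and attains the minimum at all the other neighbors.
It follows that $v$ is removable if and only if the token on $v$ can slide in some member of $\mathcal X_B$.

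If $v$ is removable, it is thus unoccupied in some member of $\mathcal X_{B-v}$.
As $\mathcal X_B\subseteq\mathcal X_{B-v}$, the invariant holds for $B-v$.
If no vertex is removable, then no slide leads out of $\mathcal X_B$, so $[S]=\mathcal X_B$.
The invariant then gives $\Rigid(S)=B$.
\end{proof}

\subsection{Running Time and Proof of the Decision Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:decision}]
We run Algorithm~\ref{alg:rigid} on $S$ and on $S'$, and check the condition of Theorem~\ref{thm:characterization} in linear time.
Each run has at most $n+1$ rounds, so it suffices to carry out a round in $O(n)$ time.

Call a number \emph{large} if it exceeds $(k-2)/2$, and \emph{small} otherwise.
Two small numbers fit, and two large ones do not.
If $L$ of the numbers $b_i$ in \eqref{eq:recurrence} are large, then $\delta_v=L-1$ when $L\geq1$ and $b_L+b_{L+1}\leq k-2$, and $\delta_v=L$ otherwise.
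So $(c_v,\tau_v)$ is determined in constant time by five quantities: the sum of the $c_y$, the number of large $\tau_y$, the least large $\tau_y$, the greatest small $\tau_y$, and the greatest $\tau_y$.
Each is a sum, minimum or maximum over the children $y$, where an empty maximum is $0$.

Root each component $P$ of $T-B$ anywhere.
An upward pass finds the pair $(c,\tau)$ of every subtree $P_v$.
In a downward pass, we know the pairs of all branches of $P$ at $v$ when we arrive at $v$.
Together they give the pair of $P$ rooted at $v$.
For a child $y$, all of them except that of $P_y$ give the pair of the branch at $y$ containing $v$.
With prefix and suffix sums, minima and maxima, this takes $O(1+\deg v)$ time for all children together.
Thus all numbers $\lambda_B(w)$ are found in $O(n)$ time.
To test whether $v\in B$ is removable, it is enough to try a neighbor $z\notin B$ with the largest $\lambda_B(z)$, which takes $O(1+\deg v)$ time.
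\end{proof}

\section{Finding a TS-Sequence}\label{sec:construction}

We follow a run of Algorithm~\ref{alg:rigid} and keep the tokens of every component close to a canonical set.
A subset of a tree is \emph{centered at $v$} if it meets every branch at $v$ in a canonical set, that is, if it is regular at $v$ when $v$ is the root.
The canonical sets of a branch depend only on that rooted branch and on the numbering of the vertices.
The next lemma moves the center.

\begin{lemma}\label{lem:recenter}
Let $P$ be a tree of order $p$, and let $X$ be a $k$-PVC of $P$ without rigid tokens that is centered at a given vertex $v$.
For every $w\in P$, a TS-sequence with at most $p^3$ slides from $X$ to a canonical set of $P$ rooted at $w$ can be found in $O(p^3)$ time.
\end{lemma}

\begin{proof}
We walk from $v$ to $w$ and perform two steps at each vertex.

First, we make $v$ unoccupied while keeping the set centered at $v$.
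Suppose that $v\in X$, and root $P$ at $v$.
Some TS-sequence from $X$ moves the token on $v$; let $Y$ be its first member that omits $v$.
Then $Y$ has one more token than $X$ in one branch $P_y$, and equally many in the others.
Applying Lemma~\ref{lem:replace} to the children of $v$ turns $Y$ into the $k$-PVC $X-v+x$, where $x$ is the first vertex of $P_y$ outside $X$.
We can therefore find a $k$-PVC of this form by trying every neighbor $y$, and we reach it by Lemma~\ref{lem:jump}.

Second, we root $P$ at $w$.
The current set is regular at $v$, so Lemma~\ref{lem:sort} makes its restriction to $P_v$ canonical and changes nothing else.
If $v=w$, we are done.
Otherwise, let $u$ be the parent of $v$.
The branch at $v$ containing $u$ still carries a canonical set, so by Lemma~\ref{lem:canonical}(a) every branch at $u$ other than $P_v$ does too.
Thus the set is now centered at $u$, and we continue there.

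In the proof of Lemma~\ref{lem:sort}, an exchange takes $\dist(v,x)+\dist(v,x')$ slides, and no vertex of $P_v-v$ serves as $x$ or $x'$ twice.
The exchanges therefore take at most $\sum_{x\in P}\dist(v,x)\leq p(p-1)/2$ slides.
The last jump in that proof and the jump in the first step take at most $p-1$ slides each.
The total for one vertex of the walk is at most $p(p-1)/2+2(p-1)\leq p^2$.
The time for one vertex is $O(p^2)$: this suffices to build the orders of all subtrees for both roots, and each trial of $y$ and each choice of $x$ and $x'$ takes $O(p)$ time.
The walk has at most $p$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
We lead $S$ and $S'$ to the same $k$-PVC.
While running Algorithm~\ref{alg:rigid} on $S$, we maintain a set $X\in\mathcal X_B$ whose restriction to each component of $T-B$ is centered at a known vertex.
By Theorem~\ref{thm:rigid}, these restrictions have no rigid tokens.
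Initially $X=S$, and the restrictions are empty.
They are then canonical for every root by Lemma~\ref{lem:key}, and hence centered at every vertex.

Just before a vertex $v$ leaves $B$, we apply Lemma~\ref{lem:recenter} to every component $P$ adjacent to $v$, taking for $w$ the neighbor of $v$ in $P$.
By Lemma~\ref{lem:basic}(a), the slides are valid in $T$.
These components become the branches at $v$ of the new component, so the restriction of $X$ to that component is centered at $v$.

When the algorithm stops, $B=\Rigid(S)$, and we apply Lemma~\ref{lem:recenter} to every component with its lowest-numbered vertex as $w$.
The result depends only on $\Rigid(S)$ and the token counts of the components.
By Theorem~\ref{thm:characterization}, the same procedure leads $S'$ to the same set.
We output the slides for $S$, followed by the reverse of the sequence for $S'$.

At most $n-1$ vertices leave $B$, because none is removable when $B=V(T)$.
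Each run thus has at most $n$ stages, including the final one.
A stage treats disjoint components, so it takes at most $n^3$ slides and $O(n^3)$ time.
The two runs together take at most $2n^4$ slides and $O(n^4)$ time.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Nested canonical sets reduce Token Sliding for $k$-PVCs of trees to one exchange argument and one induction.
They give a decision algorithm with running time $O(n^2)$ and TS-sequences with at most $2n^4$ slides, for all $k\geq2$.

For $k=2$, Demaine et al.~\cite{Demaine} obtain linear time and $O(n^2)$ slides, and they show that $\Omega(n^2)$ slides can be necessary.
Hoang~\cite{Hoang2026} asks whether each of these two upper bounds extends to every fixed $k\geq3$.
Both questions remain open.

\end{document}
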